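\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{innermain}{Theorem}
\newenvironment{maintheorem}[1]{\renewcommand\theinnermain{#1}\innermain}{\endinnermain}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fk}[1]{\mathfrak{#1}}
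\newcommand{\cl}[1]{\mathcal{#1}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Lie's third theorem up to embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every convenient Lie algebra, real or complex, is a complemented subalgebra of the Lie algebra of a convenient Lie group. The group depends functorially on the Lie algebra and has a global chart, and the subalgebra is the equalizer of the derivatives of two Lie group homomorphisms. For Banach-Lie algebras, enlargeable or not, we obtain more: each is a complemented ideal in the Lie algebra of an analytic Fr\'echet-Lie group. Both results rest on the fact that, after tensoring with one fixed algebra of countable dimension, every convenient associative algebra has a Lie group of units. As applications, every finite-dimensional Lie algebroid embeds in the Lie algebroid of a convenient Lie groupoid, and $\Diff(S^1)$ is a subgroup of a complex convenient Lie group. The formal vector fields show that the embedding cannot be improved to an isomorphism, even if one allows elastic diffeological groups.
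\end{abstract}

\tableofcontents

\section{Introduction}

In finite dimensions, Lie's third theorem follows from two statements, the first of which is a weak form of Ado's theorem.

\begin{theorem*}[Ado, Lie]
Every finite-dimensional Lie algebra embeds in the Lie algebra of a finite-dimensional Lie group. Every subalgebra of the Lie algebra of such a group is itself the Lie algebra of a Lie group.
\end{theorem*}

Beyond finite-dimensional Lie algebras, Lie's third theorem has three celebrated counterexamples. There are Banach-Lie algebras that are not enlargeable, that is, which belong to no Lie group \cite{EK64,DL66}. The complex vector fields on the circle belong to no Lie group \cite{Lem97}. And there are finite-dimensional Lie algebroids which belong to no Lie groupoid \cite{AM85}. In the first and third cases, it is the embedding step that fails: closed subalgebras of enlargeable Banach-Lie algebras are enlargeable \cite{EK64}, and subalgebroids of integrable Lie algebroids are integrable \cite{MM02}.

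The usual response is to give up manifolds. Miyamoto \cite{Miy25} does so by placing the convenient Lie groups of Kriegl and Michor \cite{KM97} among Blohmann's elastic diffeological groups \cite{Blo24}, where some singular quotients are available. He thereby integrates split central extensions with diffeologically discrete periods, which include the classical Banach counterexamples. One would like a form of Lie's third theorem that is valid for \emph{every} convenient Lie algebra. We will see that elastic groups cannot provide exact integration in this generality. We show instead that the embedding step holds without exception, and that it does not require leaving the category of manifolds.

\subsection{Summary of results}

Let $\K$ be $\R$ or $\C$. A \emph{convenient Lie algebra} is a separated, Mackey-complete locally convex space with a bounded Lie bracket. Every complete locally convex Lie algebra is an example. A bounded linear map is a \emph{split embedding} if it has a bounded linear left inverse. Our main result is the following.

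\begin{maintheorem}{I}
Let $\fk g$ be a convenient Lie algebra over $\K$. There are convenient Lie groups $G$ and $G'$ over $\K$, Lie group homomorphisms $\alpha,\beta\colon G\to G'$, and a split embedding of Lie algebras $\fk g\to\Lie(G)$ whose image is
\[
\{x\in\Lie(G)\mid \Lie(\alpha)x=\Lie(\beta)x\}.
\]
Both groups are diffeomorphic to convenient vector spaces, and all of these data depend functorially on $\fk g$.
\end{maintheorem}

For Banach-Lie groups, the equalizer of two homomorphisms is a Lie group, and its Lie algebra is the equalizer of their derivatives. Theorem I says that this is the only ingredient of Lie's third theorem that is missing in the convenient setting.

The theorem is sharp in three respects, and one example shows all three (Proposition \ref{prop:sharp}). The Fr\'echet-Lie algebra of formal vector fields on the line is not the Lie algebra of any elastic group. It does not embed in the Lie algebra of a convenient Lie group with an exponential function. Nor does it embed in the Lie algebra of a Lie group in Milnor's sense \cite{Mil84}, where the group operations must be jointly continuous.

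Second, we turn to Banach-Lie algebras. Here we can use Fr\'echet-Lie groups, for which the convenient notion and Milnor's agree, and we can replace subalgebras by ideals.

\begin{maintheorem}{II}
Let $\fk g$ be a Banach-Lie algebra with center $\fk z$. There is an analytic Fr\'echet-Lie group $K$, and a split embedding of $\fk g$ onto an ideal of $\Lie(K)$. More precisely, $K$ has a normal Lie subgroup $N$, diffeomorphic to a Fr\'echet space, such that
\[
\Lie(K)=\fk g+\Lie(N),\qquad [\fk g,\Lie(N)]=0,\qquad \fk g\cap\Lie(N)=\fk z .
\]
\end{maintheorem}

Thus every Banach-Lie algebra is integrable up to a central product with an integrable Lie algebra. We assume nothing about periods, separability, or complements to the center. The group $K$ cannot be a Banach-Lie group unless $\fk g$ is enlargeable.

Third, we treat Lie algebroids.

\begin{maintheorem}{III}
There is a convenient Lie group $G$ such that every finite-dimensional Lie algebroid, over a second-countable manifold $M$, is a split subalgebroid of the Lie algebroid $TM\times\Lie(G)$ of the trivial Lie groupoid $M\times G\times M\rightrightarrows M$.
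\end{maintheorem}

All three theorems come from one construction. The units of a convenient associative algebra $A$ need not form an open set, and there may be very few of them. We exhibit an algebra $\cl Q$ of countable dimension such that, for every $A$, the units of $A\otimes\cl Q$ form a convenient Lie group whose Lie algebra is all of $A\otimes\cl Q$ (Theorem \ref{thm:units}). The units need still not be open, so the chart is not the inclusion. The same construction embeds every reflexive diffeological group whose smooth functions separate points, such as $\Diff(S^1)$, in a complex convenient Lie group (Corollary \ref{cor:groups}).

\subsection{Remarks on the literature}

The integration of Lie algebras and of subalgebras are the fundamental problems (FP3) and (FP2) of Neeb's survey \cite{Nee06}; see also \cite{GN26}. Neeb \cite{Nee02} integrates central extensions with topologically discrete periods to Lie groups. More general periods are handled by Lie 2-groups in the work of Wockel and Zhu \cite{WZ16}, and by elastic groups in \cite{Miy25}. The integration of Banach-Lie algebras by generalized manifolds, due to Plaisant and to Belti\c{t}\u{a} and Pelletier, is reviewed in \cite[Subsection 1.2]{Miy25}. Villatoro \cite{Vil23} integrates Lie algebroids to diffeological groupoids. When the classical obstructions are present, these integrations are not manifolds. Our results are complementary to them: we enlarge the Lie algebra rather than the category.

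Ado's theorem fails for representations of Banach-Lie algebras on Banach spaces \cite{ES73}. Belti\c{t}\u{a} and Belti\c{t}\u{a} \cite{BB11} construct faithful representations of nilpotent locally convex Lie algebras. In the convenient setting, it is easy to embed a Lie algebra in an associative algebra, by transporting the product of the enveloping algebra to the symmetric algebra as in \cite{Gut83}. The difficulty is to get from an associative algebra to a Lie group. The established route is through continuous inverse algebras \cite{Glo02}, whose units are open.

The groups in Theorem I cannot all be regular. Milnor's question whether non-regular Lie groups with complete model spaces exist was recently answered by Han and Saluta \cite{HS26}, who also found such a group without an exponential function. They start from a continuous inverse algebra built from a nil algebra. Our construction is different, and we do not use their results.

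Our proof borrows several classical ideas. Lemma \ref{lem:rho} combines Whitehead's lemma with a form of the Eilenberg swindle. The same combination underlies Kuiper's theorem \cite{Kui65}, and related swindles appear in algebraic $K$-theory \cite{Wag72}. The straightening of embeddings in Theorem \ref{thm:units} is a polynomial version of Klee's trick \cite{Kle55}, and interleaved direct systems are used in a similar way in Sakai's characterization of $\R^\infty$-manifolds \cite{Sak84}. The telescoping sum in Lemma \ref{lem:extend} resembles Dahmen's treatment of analytic maps on LB-spaces \cite{Dah10}.

\subsection{Structure of the paper}

In Section \ref{sec:units}, we construct the algebra $\cl Q$ and the global chart on the units of $A\otimes\cl Q$. In Section \ref{sec:embedding}, we apply this to enveloping algebras, prove Theorem I, and show that it is sharp. In Section \ref{sec:banach}, we complete our groups to Fr\'echet-Lie groups and prove Theorem II. In Section \ref{sec:applications}, we prove Theorem III and embed diffeological groups in Lie groups.

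\section{Groups of units}\label{sec:units}

In Subsection \ref{sub:convenient}, we collect what we need from convenient analysis. In Subsection \ref{sub:polynomial}, we show that the inclusion of the units of $A$ into the units of a larger algebra factors through a vector space. In Subsection \ref{sub:chart}, we iterate this factorization to get a chart.

\subsection{Convenient algebras}\label{sub:convenient}

A \emph{convenient space} is a separated, Mackey-complete locally convex space over $\K$. The morphisms are the bounded linear maps, so only the bounded sets matter. We view a convenient space as a diffeological space, whose plots are the smooth maps from open subsets of Cartesian spaces. Convenient manifolds then form a full subcategory of the elastic spaces, with the same tangent structure \cite[Section 4]{Miy25}, so the notation $\Lie(G)$ is unambiguous. We use the following standard facts, for which see \cite[Chapter I]{KM97} and \cite[Chapter 3]{FK88}.

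\begin{enumerate}[label=(F\arabic*)]
\item Closed subspaces, products, and locally convex direct sums of convenient spaces are convenient. A bounded subset of a direct sum lies in a finite subsum, and so a plot locally takes values in a finite subsum. Hence a map out of a direct sum is smooth if and only if it is smooth on each finite subsum.
\item A multilinear map is smooth if and only if it is bounded. The bounded linear maps between two convenient spaces form a convenient space, whose diffeology is the functional diffeology. We write $\End(E)$ for the bounded endomorphisms of $E$.
\item There is a tensor product of convenient spaces, which represents bounded multilinear maps into convenient spaces. For Banach spaces, it is the completed projective tensor product.
\end{enumerate}

A \emph{polynomial} is a finite sum of maps $x\mapsto\mu(x,\dots,x)$, with $\mu$ bounded and $\K$-multilinear; we include constants. Polynomials are smooth, and are closed under composition. When $\K=\C$, they are holomorphic, and (F1) also holds for holomorphic maps \cite[Chapter II]{KM97}. In that case the arguments below give complex Lie groups and holomorphic homomorphisms, and we will not say so each time.

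\begin{definition}
A \emph{convenient algebra} is a convenient space $A$ with a bounded, associative, unital multiplication. We give its group of units $A^\times$ the diffeology induced by the injection
\[
\iota\colon A^\times\to A\times A,\qquad g\mapsto(g,g^{-1}).
\]
This makes $A^\times$ a diffeological group. Homomorphisms of convenient algebras are bounded and unital.
\end{definition}

\begin{notation}
If $D$ is a vector space of at most countable dimension, we view $A\otimes D$ as the direct sum of copies of $A$ indexed by a basis of $D$. By (F1), every linear map $D\to D'$ induces a bounded map $A\otimes D\to A\otimes D'$, so the basis is irrelevant. Likewise, if $D$ is a non-zero unital algebra, then $A\otimes D$ is a convenient algebra. In this case we identify $A$ with the direct summand $A\otimes1$.
\end{notation}

\subsection{Factoring the units through a vector space}\label{sub:polynomial}

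Partition $\N$ into three infinite sets $N_1,N_2,N_3$. Let $e_i$ be the projection of $\K^{(\N)}$ onto the coordinates in $N_i$. For each $i$, choose a bijection $\N\setminus N_i\to N_i$. It identifies $\K^{(\N)}$ with $\K^2\otimes\K^{(N_i)}$, and so gives a unital homomorphism
\[
\varphi_i\colon M_2(\K)\to\End(\K^{(\N)})\quad\text{with}\quad\varphi_i(\diag(0,1))=e_i .
\]
Let $P$ be the algebra generated by the images of $\varphi_1,\varphi_2,\varphi_3$. It has at most countable dimension, and the $e_i$ are orthogonal idempotents of $P$ with sum $1$.

\begin{lemma}\label{lem:rho}
For each convenient algebra $A$ there is a map $\rho\colon A\times A\to(A\otimes P)^\times$, natural in $A$, such that
\begin{enumerate}[label=(\alph*)]
\item $\iota\circ\rho$ is a polynomial;
\item $\rho(g,g^{-1})=g$ for all $g\in A^\times$;
\item $d\rho(1,1)(x,-x)=x$ for all $x\in A$.
\end{enumerate}
\end{lemma}

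\begin{proof}
For $a,b\in A$, consider the matrix from Whitehead's lemma,
\[
W(a,b)\coloneqq
\begin{pmatrix}1&a\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-b&1\end{pmatrix}
\begin{pmatrix}1&a\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
=\begin{pmatrix}2a-aba&ab-1\\1-ba&b\end{pmatrix}.
\]
The first expression shows that $W(a,b)$ is invertible for all $a$ and $b$, and that its inverse is a polynomial in $(a,b)$. The second shows that
\[
W(g,g^{-1})=\diag(g,g^{-1}),\qquad dW(1,1)(x,-x)=\diag(x,-x).
\]
Extend each $\varphi_i$ to a homomorphism $M_2(A)=A\otimes M_2(\K)\to A\otimes P$, and set
\[
\rho(a,b)\coloneqq\varphi_1(W(a,b))\,\varphi_2(W(a,b))\,\varphi_3(W(a,b)).
\]
Naturality and (a) are clear. For (b), we have
\[
\rho(g,g^{-1})=\prod_{i=1}^3\big(g\otimes(1-e_i)+g^{-1}\otimes e_i\big)=\sum_{j=1}^3 g^2g^{-1}\otimes e_j=g\otimes1 .
\]
For (c), the product rule gives $\sum_i x\otimes(1-2e_i)=x\otimes1$.
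\end{proof}

We also need to recover $(a,b)$ linearly from its image. For this we pass to $Q\coloneqq M_3(P)$.

\begin{lemma}\label{lem:r}
For each convenient algebra $A$ there is a map $r\colon A\times A\to(A\otimes Q)^\times$, natural in $A$, which has the properties (a), (b), (c) of Lemma \ref{lem:rho}. Moreover, there is a linear map $Q\times Q\to\K\times\K$, independent of $A$, such that the induced map
\[
\ell\colon(A\otimes Q)\times(A\otimes Q)\to A\times A
\]
satisfies $\ell\circ\iota\circ r=\id$.
\end{lemma}

\begin{proof}
Fix a linear functional on $P$ with value $1$ at $1$. Let $\tau\colon A\otimes P\to A$ be the induced map, which is the identity on $A$. Abbreviating $u=\rho(a,b)$, set
\[
r(a,b)\coloneqq\begin{pmatrix}u&a-\tau(u)&b-\tau(u^{-1})\\0&u&0\\0&0&u\end{pmatrix}\in M_3(A\otimes P)=A\otimes Q .
\]
Write this matrix as $u1_3+n$, with $n$ strictly upper triangular. Its inverse is $u^{-1}1_3-u^{-1}nu^{-1}$, which proves (a). At $(g,g^{-1})$ we have $u=g$ and $n=0$, which proves (b). At $(1,1)$ and in the direction $(x,-x)$, the derivatives of $u$ and $u^{-1}$ are $x$ and $-x$. So the derivative of $n$ vanishes, which proves (c). Finally, the required left inverse is
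\[
\ell(Y,Z)\coloneqq\big(\tau(Y_{11}+Y_{12}),\ \tau(Z_{11}+Y_{13})\big). \qedhere
\]
\end{proof}

\subsection{A global chart}\label{sub:chart}

\begin{definition}
Let $\cl Q$ be the union of the algebras $Q^{\otimes k}$, for $k\geq0$, along the inclusions $q\mapsto q\otimes1$. It has countable dimension. The \emph{stabilization} of a convenient algebra $A$ is $A_\infty\coloneqq A\otimes\cl Q$.
\end{definition}

\begin{theorem}\label{thm:units}
There is a vector space $D$ of countable dimension and, for each convenient algebra $A$, a diffeomorphism
\[
\Psi\colon A\otimes D\to A_\infty^\times,
\]
natural in $A$. Thus $A_\infty^\times$ is a convenient Lie group over $\K$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item For each finite-dimensional $D'\subseteq D$, the multiplication and inversion, written in the chart $\Psi$, are polynomials on $(A\otimes D')^2$ and on $A\otimes D'$.
\item The derivative at $1$ of the inclusion $A_\infty^\times\to A_\infty$ is an isomorphism of convenient Lie algebras from $\Lie(A_\infty^\times)$ to $A_\infty$ with the commutator bracket.
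\end{enumerate}
\end{theorem}

\begin{proof}
Set $A_k\coloneqq A\otimes Q^{\otimes k}$ and $E_k\coloneqq A_k\times A_k$. Then $A_\infty$ is the increasing union of the $A_k$, and $A_\infty^\times$ is the increasing union of the $A_k^\times$. Lemma \ref{lem:r}, applied to $A_k$, gives maps $r_k\colon E_k\to A_{k+1}^\times$ and $\ell_k\colon E_{k+1}\to E_k$. We obtain the sequence
\[
A_0^\times\xrightarrow{\ \iota\ }E_0\xrightarrow{\ r_0\ }A_1^\times\xrightarrow{\ \iota\ }E_1\xrightarrow{\ r_1\ }A_2^\times\xrightarrow{\ \iota\ }\cdots .
\]
The maps $f_k\coloneqq\iota r_k\colon E_k\to E_{k+1}$ are polynomials, and
\begin{equation}\label{eq:interleave}
r_k\iota(g)=g\quad\text{for }g\in A_k^\times,\qquad\qquad \ell_kf_k=\id .
\end{equation}

\emph{Straightening the maps $f_k$.} Set $C_0\coloneqq E_0$ and $C_{k+1}\coloneqq\ker\ell_k$. Let $C\coloneqq\bigoplus_kC_k$ and $C_{\leq k}\coloneqq C_0\oplus\dots\oplus C_k$. Each $\ell_k$ is the tensor product of $\id_A$ with a linear map that does not depend on $A$. Therefore $C=A\otimes D$, where $D$ has countable dimension and does not depend on $A$. Define $\Phi_k\colon C_{\leq k}\to E_k$ by $\Phi_0\coloneqq\id$ and
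\[
\Phi_{k+1}(c,c')\coloneqq f_k\Phi_k(c)+c'\qquad(c\in C_{\leq k},\ c'\in C_{k+1}).
\]
By induction, each $\Phi_k$ is a polynomial bijection with a polynomial inverse. Indeed, $\ell_k$ is linear and $\ell_kf_k=\id$, so
\[
\Phi_{k+1}^{-1}(y)=\big(\Phi_k^{-1}\ell_k(y),\ y-f_k\ell_k(y)\big).
\]
By construction,
\begin{equation}\label{eq:straight}
\Phi_{k+1}(c,0)=\iota r_k\Phi_k(c)\qquad\text{for }c\in C_{\leq k}.
\end{equation}

\emph{The chart.} Define $\Psi\colon C\to A_\infty^\times$ and $\chi\colon A_\infty^\times\to C$ by
\[
\Psi(c)\coloneqq r_k\Phi_k(c)\quad\text{for }c\in C_{\leq k},\qquad\qquad
\chi(g)\coloneqq\Phi_k^{-1}\iota(g)\quad\text{for }g\in A_k^\times .
\]
These do not depend on $k$, because \eqref{eq:interleave} and \eqref{eq:straight} give
\[
r_{k+1}\Phi_{k+1}(c,0)=r_{k+1}\iota r_k\Phi_k(c)=r_k\Phi_k(c),\qquad
\Phi_{k+1}\big(\Phi_k^{-1}\iota(g),0\big)=\iota r_k\iota(g)=\iota(g).
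\]
They are mutually inverse, because
\[
\Psi\chi(g)=r_k\iota(g)=g,\qquad \chi\Psi(c)=\Phi_{k+1}^{-1}\iota r_k\Phi_k(c)=(c,0).
\]
They are natural in $A$, since $\iota$, $r_k$ and $\ell_k$ are.

On $C_{\leq k}$, the map $\iota\Psi$ is the polynomial $f_k\Phi_k$. So $\Psi$ is smooth by (F1). If $p$ is a plot of $A_\infty^\times$, then by (F1) the plot $\iota p$ locally takes values in one of the direct summands $E_k$ of $A_\infty\times A_\infty$. There $\chi p=\Phi_k^{-1}\iota p$ is smooth. Hence $\Psi$ is a diffeomorphism.

For $c,c'\in C_{\leq k}$, the product in the chart is
\[
\Phi_{k+1}^{-1}\big(\Psi(c)\Psi(c'),\ \Psi(c')^{-1}\Psi(c)^{-1}\big),
\]
and the inverse of $c$ is $\Phi_{k+1}^{-1}(\Psi(c)^{-1},\Psi(c))$. Both are polynomials. Each $A\otimes D'$ lies in some $C_{\leq k}$, so this proves (a).

\emph{The Lie algebra.} Let $o\coloneqq\chi(1)$. Then $o\in C_0$, and $\Phi_k(o)=(1,1)$ for all $k$. View $\Psi$ as a map into $A_\infty$, and let $J\coloneqq d\Psi(o)\colon C\to A_\infty$. This is a bounded linear map. Differentiating \eqref{eq:straight} at $o$ gives
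\[
d\Phi_{k+1}(o)(c,0)=(Jc,-Jc)\qquad\text{for }c\in C_{\leq k}.
\]
Since $d\Phi_{k+1}(o)$ is invertible, $J$ is injective. For $x\in A_k$, property (c) of $r_k$ gives
\[
J\big(d\Phi_k(o)^{-1}(x,-x)\big)=dr_k(1,1)(x,-x)=x .
\]
So $J$ is surjective, and $J^{-1}$ is bounded on each $A_k$. By (F1), $J^{-1}$ is bounded.

We have identified $\Lie(A_\infty^\times)$ with $A_\infty$ as a convenient space. Conjugation by $g$ is the restriction of a bounded linear map of $A_\infty$, so under this identification $\Ad_gy=gyg^{-1}$. Differentiating at $g=1$ in the direction $x$ yields $[x,y]=xy-yx$. This proves (b).
\end{proof}

From now on we identify $\Lie(A_\infty^\times)$ with $A_\infty$. A homomorphism of convenient algebras $A_\infty\to A'_\infty$ restricts to a Lie group homomorphism on the units, and it is the derivative of that restriction.

\begin{example}
Take $A=\K[t]$, whose only units are the constants. For $s\neq0$, the element $1+st$ is not invertible in $A_\infty=\cl Q[t]$, as one sees by evaluating at $t=-1/s$. So $A_\infty^\times$ is not open in $A_\infty$. Nevertheless $t$ is the velocity of a curve of units, namely $s\mapsto r_0(1+st,1-st)$.
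\end{example}

\section{Embedding convenient Lie algebras}\label{sec:embedding}

In Subsection \ref{sub:enveloping}, we embed a convenient Lie algebra in a convenient algebra. In Subsection \ref{sub:main}, we deduce Theorem I. In Subsection \ref{sub:sharp}, we show that three natural improvements of it are false.

\subsection{Enveloping algebras}\label{sub:enveloping}

For a convenient space $E$, let $S^n(E)$ be the image of the symmetrizer in the $n$-th tensor power from (F3). It represents bounded symmetric $n$-linear maps. We write $x_1\vee\dots\vee x_n$ for the symmetrization of $x_1\otimes\dots\otimes x_n$, and call such elements \emph{elementary}. Set
\[
S(E)\coloneqq\bigoplus_{n\geq0}S^n(E),\qquad\text{where }S^0(E)=\K\text{ and }S^1(E)=E .
\]
A bounded linear map $\phi$ induces bounded linear maps $S^n(\phi)$ and $S(\phi)$, functorially. By the universal property, two bounded multilinear maps on $S(E)$ agree if they agree on elementary elements.

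\begin{proposition}\label{prop:U}
For each convenient Lie algebra $\fk g$, there is a product making $S(\fk g)$ into a convenient algebra $\cl U(\fk g)$, such that:
\begin{enumerate}[label=(\alph*)]
\item for $x,y_1,\dots,y_n\in\fk g$, the commutator of $x$ with $y_1\vee\dots\vee y_n$ is $\sum_iy_1\vee\dots\vee[x,y_i]\vee\dots\vee y_n$, and in particular $xy-yx=[x,y]$ for $x,y\in\fk g$;
\item if $\phi\colon\fk g\to\fk h$ is a bounded homomorphism, then $S(\phi)\colon\cl U(\fk g)\to\cl U(\fk h)$ is a homomorphism;
\item if two such $\phi,\psi$ have commuting images, then so do $S(\phi)$ and $S(\psi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be the algebraic enveloping algebra of $\fk g$. By the Poincar\'e-Birkhoff-Witt theorem, symmetrization is an $\ad$-equivariant linear isomorphism from the algebraic symmetric algebra of $\fk g$ to $U$. Its inverse gives a linear map $\kappa\colon U\to S(\fk g)$ with
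\[
\kappa\Big(\frac1{n!}\sum_{\sigma}x_{\sigma(1)}\cdots x_{\sigma(n)}\Big)=x_1\vee\dots\vee x_n .
\]

We claim that $\kappa_n(x_1,\dots,x_n)\coloneqq\kappa(x_1\cdots x_n)$ is a bounded $n$-linear map. This is clear for $n\leq1$. Writing a permutation $\sigma$ as a product of adjacent transpositions expresses $x_1\cdots x_n-x_{\sigma(1)}\cdots x_{\sigma(n)}$ as a sum of products of $n-1$ factors. In each product, one factor is a bracket $[x_i,x_j]$ and the others are the remaining variables, and the shape of the sum depends only on $\sigma$. Averaging over $\sigma$, we see that $\kappa_n(x_1,\dots,x_n)-x_1\vee\dots\vee x_n$ is a fixed linear combination of composites of $\kappa_{n-1}$ with the bracket. The claim follows by induction.

Average $\kappa_{n+m}(x_1,\dots,x_n,y_1,\dots,y_m)$ over the permutations of the $x_i$ and of the $y_j$. By (F2) and (F3), the result defines a bounded bilinear map $S^n(\fk g)\times S^m(\fk g)\to S(\fk g)$. By (F1), these maps assemble to a bounded product on $S(\fk g)$. By construction $\kappa$ is multiplicative, and its image contains the elementary elements. Associativity, the unit law, (a), (b) and (c) therefore hold on elementary elements, because they hold for algebraic enveloping algebras. They are identities between bounded multilinear maps, so they hold everywhere.
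\end{proof}

\subsection{The embedding}\label{sub:main}

\begin{maintheorem}{I}
Let $\fk g$ be a convenient Lie algebra over $\K$. There are convenient Lie groups $G$ and $G'$ over $\K$, Lie group homomorphisms $\alpha,\beta\colon G\to G'$, and a split embedding of Lie algebras $\fk g\to\Lie(G)$ whose image is
\[
\{x\in\Lie(G)\mid \Lie(\alpha)x=\Lie(\beta)x\}.
\]
Both groups are diffeomorphic to convenient vector spaces, and all of these data depend functorially on $\fk g$.
\end{maintheorem}

\begin{proof}
Set
\[
B\coloneqq\cl U(\fk g)\otimes\cl Q,\qquad B'\coloneqq\big(\cl U(\fk g\times\fk g)\otimes\cl Q\big)\otimes\cl Q .
\]
Both are stabilizations. By Theorem \ref{thm:units}, the groups $G\coloneqq B^\times$ and $G'\coloneqq(B')^\times$ are convenient Lie groups with global charts, and their Lie algebras are $B$ and $B'$. The space $\fk g=S^1(\fk g)\otimes1$ is a direct summand of $B$. Its inclusion is a homomorphism of Lie algebras, by Proposition \ref{prop:U}(a). This is the split embedding.

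Let $i_1,i_2,\Delta\colon\cl U(\fk g)\to\cl U(\fk g\times\fk g)$ be the homomorphisms induced by the maps sending $x$ to $(x,0)$, $(0,x)$ and $(x,x)$. Define homomorphisms $B\to B'$ by
\[
I_1(a\otimes q)\coloneqq i_1(a)\otimes q\otimes1,\qquad
I_2(a\otimes q)\coloneqq i_2(a)\otimes1\otimes q,\qquad
I(a\otimes q)\coloneqq\Delta(a)\otimes q\otimes1 .
\]
The images of $I_1$ and $I_2$ commute, by Proposition \ref{prop:U}(c). So $\alpha(g)\coloneqq I_1(g)I_2(g)$ and $\beta(g)\coloneqq I(g)$ are Lie group homomorphisms $G\to G'$. Their derivatives are $I_1+I_2$ and $I$, which agree on $\fk g$.

Conversely, suppose that $I_1x+I_2x=Ix$. Let $\Sigma\colon S(\fk g\times\fk g)\to S(\fk g)$ be induced by the linear map $(y,y')\mapsto y+y'$. Then $\Sigma i_1=\Sigma i_2=\id$, and $\Sigma\Delta$ is multiplication by $2^n$ on $S^n(\fk g)$. Choose a basis $(q_j)_{j\geq0}$ of $\cl Q$ with $q_0=1$, and write $x=\sum_ja_j\otimes q_j$. For $j\neq0$, comparing coefficients of $1\otimes q_j$ gives $i_2(a_j)=0$, and so $a_j=0$. Thus $x=a_0\otimes1$, with $i_1(a_0)+i_2(a_0)=\Delta(a_0)$. Applying $\Sigma$ gives $2a_0=\Sigma\Delta(a_0)$, and therefore $a_0\in S^1(\fk g)=\fk g$.

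Functoriality follows from Proposition \ref{prop:U}(b).
\end{proof}

\begin{example}
Let $\fk g$ be any Lie algebra of countable dimension, such as the Virasoro algebra or a Kac-Moody algebra, with its finest locally convex topology. Then $\cl U(\fk g)$ has countable dimension. So $G$ is $\K^{(\N)}$, with a group law that is polynomial on each finite-dimensional subspace. By comparison, Gl\"ockner \cite{Glo05} integrates $\fk g$ itself when $\fk g$ is locally finite.
\end{example}

\subsection{Formal vector fields}\label{sub:sharp}

Let $\fk w\coloneqq\R[[t]]\partial$ be the Lie algebra of formal vector fields, with bracket $[f\partial,g\partial]=(fg'-f'g)\partial$. With the product topology, it is a Fr\'echet-Lie algebra. By a \emph{Milnor-Lie group} we mean a Lie group modelled on a separated locally convex space, whose operations are smooth in the sense of Michal and Bastiani \cite{Mil84}. Such a group is a topological group, and its adjoint action is jointly continuous. Fr\'echet-Lie groups are examples. Obstructions coming from the adjoint action, like those below, are well known; compare \cite{Lem97,Nee06}.

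\begin{proposition}\label{prop:sharp}
The Lie algebra $\fk w$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It is not isomorphic, as a diffeological Lie algebra, to the Lie algebra of an elastic group.
\item If $G$ is a Milnor-Lie group and $\phi\colon\fk w\to\Lie(G)$ is a continuous homomorphism, then $\phi(\partial)=0$.
\item If $G$ is a convenient Lie group, $\phi\colon\fk w\to\Lie(G)$ is a bounded homomorphism, and $\phi(\partial)$ is the velocity of a smooth one-parameter subgroup, then $\phi(\partial)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), let $\varepsilon(f\partial)\coloneqq f(0)$. If $f(0)\neq0$, then $\ad(f\partial)$ is surjective, because $fg'-f'g=f^2(g/f)'$. If $f(0)=0$, then $fg'-f'g\equiv-g(0)f'$ modulo $t^2$, so $\ad(f\partial)$ is not surjective. Hence every automorphism of $\fk w$ preserves $\ker\varepsilon$.

Suppose that $G$ is elastic with $\Lie(G)=\fk w$, and let $\gamma$ be a curve through $e$ that represents $\partial$. By \cite[Lemma 2.12]{Miy25}, the bracket is the mixed derivative of conjugation. That is, the curves
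\[
s\mapsto\Ad_{\gamma(s)}(t\partial)\qquad\text{and}\qquad s\mapsto t\partial+s[\partial,t\partial]=t\partial+s\partial
\]
represent the same tangent vector to $TG$. Compose both with the left trivialization $TG\to\fk w$ and then with $\varepsilon$. The first becomes the zero function, since each $\Ad_{\gamma(s)}$ is an automorphism. The second becomes $s\mapsto s$. This is a contradiction.

For (b), let $\lambda$ be a continuous linear functional on $\Lie(G)$. By continuity, $\lambda(\Ad_g\phi(y))$ is bounded for $g$ in a neighbourhood $V$ of $e$ and $y$ in a neighbourhood of $0$. The latter contains the line $\R t^n\partial$ for some $n\geq1$. Therefore $\lambda(\Ad_g\phi(t^n\partial))=0$ for all $g\in V$. Choose a curve $\gamma$ through $e$ with velocity $\phi(\partial)$, substitute $g=\gamma(s_1)\cdots\gamma(s_n)$, and differentiate once in each $s_i$ at the origin. We obtain
\[
0=\lambda\phi\big(\ad(\partial)^n(t^n\partial)\big)=n!\,\lambda\phi(\partial).
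\]
Since $\lambda$ was arbitrary, $\phi(\partial)=0$.

For (c), let $\gamma$ be the one-parameter subgroup. Choose $h\in C^\infty(\R)$ that equals $0$ near $0$ and $1$ near $1$, and set
\[
y(s)\coloneqq\sum_{k\geq0}h^{(k)}(s)\frac{t^k}{k!}\,\partial .
\]
This is a smooth curve in $\fk w$ with $y'=[\partial,y]$, $y(0)=0$ and $y(1)=\partial$. The curve $s\mapsto\Ad_{\gamma(-s)}\phi(y(s))$ has zero derivative and vanishes at $s=0$. Evaluating it at $s=1$ gives $\phi(\partial)=0$.
\end{proof}

\section{Banach-Lie algebras}\label{sec:banach}

When $\fk g$ is a Banach-Lie algebra, the group of Theorem I is modelled on a countable direct sum of Banach spaces. In Subsection \ref{sub:extend}, we extend maps between such sums to Banach completions. In Subsection \ref{sub:frechet}, we use this to complete the group, and we prove Theorem II. As in \cite{Mil84}, \emph{analytic} means holomorphic when $\K=\C$. When $\K=\R$, it means that the map extends holomorphically to an open subset of the complexification.

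\subsection{Extending stepwise polynomials}\label{sub:extend}

Let $X=\bigoplus_{n\geq1}X_n$ and $Y=\bigoplus_{n\geq1}Y_n$ be direct sums of Banach spaces, and write $X_{\leq n}\coloneqq X_1\oplus\dots\oplus X_n$.

\begin{definition}
A map $f\colon X\to Y$ is a \emph{stepwise polynomial} if, for each $n$, it restricts to a continuous polynomial from $X_{\leq n}$ to some $Y_{\leq m}$. A \emph{weight} is a sequence $w$ of real numbers $w_n\geq1$. We denote by $X_w$ the Banach space of all $x\in\prod_nX_n$ with
\[
\|x\|_w\coloneqq\sum_nw_n\|x_n\|<\infty .
\]
\end{definition}

\begin{lemma}\label{lem:extend}
Let $f\colon X\to Y$ be a stepwise polynomial. For each weight $w$, there is a weight $v$ such that $f$ extends to an analytic map $X_v\to Y_w$. If $\K=\R$, this map extends holomorphically to the whole complexification of $X_v$.
\end{lemma}

\begin{proof}
A continuous real polynomial extends uniquely to a continuous complex polynomial between the complexifications. So we may assume that $\K=\C$; the series below preserves real points if $f$ does. For $x\in\prod_nX_n$, set
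\[
f_n(x)\coloneqq f(x_1,\dots,x_{n-1},x_n,0,\dots)-f(x_1,\dots,x_{n-1},0,0,\dots).
\]
Continuous polynomials between Banach spaces are Lipschitz on bounded sets. So there are constants $M_n\geq0$ with
\[
\|f_n(x)\|_w\leq M_n\|x_n\|\qquad\text{whenever }\|x_1\|+\dots+\|x_n\|\leq n .
\]
Set $v_n\coloneqq1+2^nM_n$. Each $f_n$ is a continuous polynomial $X_v\to Y_w$. If $\|x\|_v\leq R$ and $n\geq R$, then $\|f_n(x)\|_w\leq2^{-n}R$. Therefore $f(0)+\sum_nf_n$ converges uniformly on each ball of $X_v$. Its sum is holomorphic, and agrees with $f$ on $X$.
\end{proof}

The conclusion of the lemma persists if we increase $v$.

\subsection{Completing the group}\label{sub:frechet}

Fix a Banach-Lie algebra $\fk g$, and let $B\coloneqq\cl U(\fk g)\otimes\cl Q$. We use the chart of Theorem \ref{thm:units} to identify $B^\times$ with
\[
X\coloneqq\cl U(\fk g)\otimes D=\bigoplus_{n\geq1}X_n .
\]
Here we have chosen a basis of $D$ and enumerated the resulting summands, so that each $X_n$ is a Banach space $S^{d_n}(\fk g)$. Denote the multiplication and inversion of $X$ by $\mu$ and $\nu$. We also have the map
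\[
\theta\colon\End(\fk g)\times X\to X,\qquad \theta(\phi,x)\coloneqq\big(S^{d_n}(\phi)x_n\big)_n .
\]
Since the chart is natural, $\theta(\phi,\cdot)$ is the automorphism $S(\phi)\otimes\id$ of $B^\times$ whenever $\phi\in\Aut(\fk g)$.

\begin{proposition}\label{prop:completion}
There is a Fr\'echet space $N$, containing $X$ as a dense subspace, such that $\mu$, $\nu$ and $\theta$ extend to analytic maps
\[
N\times N\to N,\qquad N\to N,\qquad\End(\fk g)\times N\to N .
\]
These make $N$ an analytic Fr\'echet-Lie group, on which $\Aut(\fk g)$ acts by automorphisms. The Lie algebra $B$ is a dense subalgebra of $\Lie(N)$, and $\fk g\to B\to\Lie(N)$ is a split embedding.
\end{proposition}

\begin{proof}
A bounded multilinear map from Banach spaces to $X$ takes values in some $X_{\leq m}$, because by (F1) this holds on the product of the unit balls. Theorem \ref{thm:units}(a) thus shows that $\mu$ and $\nu$ are stepwise polynomials, where we write $X\times X=\bigoplus_n(X_n\times X_n)$. The map $\theta$ is a stepwise polynomial as well, where we treat $\End(\fk g)$ as one more summand.

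By Lemma \ref{lem:extend}, we can recursively choose weights $w^1\leq w^2\leq\cdots$ such that $\mu$, $\nu$ and $\theta$ extend to analytic maps
\[
X_{w^{j+1}}\times X_{w^{j+1}}\to X_{w^j},\qquad X_{w^{j+1}}\to X_{w^j},\qquad\End(\fk g)\times X_{w^{j+1}}\to X_{w^j}.
\]
Let $N\coloneqq\bigcap_jX_{w^j}$, with the norms $\|\cdot\|_{w^j}$. This is a Fr\'echet space. Each of its elements is the limit of its truncations, so $X$ is dense in $N$, and likewise in each $X_{w^j}$. By density, the extensions for different $j$ are compatible. They therefore define maps into $N$. These maps are analytic, because a map into a projective limit of complex Banach spaces is holomorphic when its components are; if $\K=\R$, we apply this to the complexifications.

The group axioms hold on $X$. So do the identities which say that $\Aut(\fk g)$ acts by automorphisms. By density and continuity, they hold on $N$.

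The inclusion $X\to N$ is a bounded linear map and a group homomorphism. Its derivative is thus a homomorphism of Lie algebras $B=\Lie(X)\to\Lie(N)$, and in the charts this derivative is again the inclusion $X\to N$. So it is injective with dense image.

It remains to split the embedding of $\fk g$. In the chart, the embedding of Theorem I is a bounded linear map $\fk g\to X$ with a bounded left inverse $\pi\colon X\to\fk g$. Since $\fk g$ is a Banach space, its image lies in some $X_{\leq m}$. The truncation $N\to X_{\leq m}$, followed by $\pi$, is a continuous left inverse of $\fk g\to N$.
\end{proof}

\begin{maintheorem}{II}
Let $\fk g$ be a Banach-Lie algebra with center $\fk z$. There is an analytic Fr\'echet-Lie group $K$, and a split embedding of $\fk g$ onto an ideal of $\Lie(K)$. More precisely, $K$ has a normal Lie subgroup $N$, diffeomorphic to a Fr\'echet space, such that
\[
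\Lie(K)=\fk g+\Lie(N),\qquad [\fk g,\Lie(N)]=0,\qquad \fk g\cap\Lie(N)=\fk z .
\]
\end{maintheorem}

\begin{proof}
The Banach-Lie algebra $\fk g/\fk z$ is always enlargeable \cite{EK64}. Let $H$ be a connected and simply-connected Banach-Lie group with this Lie algebra. The representation $\ad\colon\fk g/\fk z\to\End(\fk g)$ integrates to an analytic homomorphism $H\to\Aut(\fk g)\subseteq\End(\fk g)^\times$. So $H$ acts analytically, by automorphisms, on the group $N$ of Proposition \ref{prop:completion}. Set
\[
K\coloneqq N\rtimes H .
\]
This is an analytic Fr\'echet-Lie group, and $\Lie(K)=\Lie(N)\rtimes\fk g/\fk z$.

Write $\bar x$ for the class of $x\in\fk g$ in $\fk g/\fk z$. On the subalgebra $B$ of $\Lie(N)$, an automorphism $\phi$ of $\fk g$ acts by $S(\phi)\otimes\id$. Differentiating on elementary elements and using Proposition \ref{prop:U}(a), we find that $\bar x$ acts on $B$ by $b\mapsto[x,b]$. By density, the same formula holds on $\Lie(N)$. The bracket of $\Lie(K)$ is therefore
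\[
[(b,\bar x),(b',\bar y)]=\big([b,b']+[x,b']-[y,b],\ \overline{[x,y]}\big).
\]
Define $j\colon\fk g\to\Lie(K)$ by $j(x)\coloneqq(-x,\bar x)$. Its first component is a split embedding, so $j$ is a split embedding. For $x,y\in\fk g$ and $b\in\Lie(N)$, the formula for the bracket gives
\[
[j(x),j(y)]=\big(-[x,y],\overline{[x,y]}\big)=j([x,y]),\qquad [j(x),(b,0)]=(-[x,b]+[x,b],0)=0 .
\]
Finally, $(b,\bar x)=j(x)+(b+x,0)$, and $j(x)$ lies in $\Lie(N)$ exactly when $x\in\fk z$. This proves the three identities. The first two imply that the subalgebra $j(\fk g)$ is an ideal.
\end{proof}

Because $N$ has a global chart, we may also take infinite products.

\begin{corollary}
The projective limit of a sequence of Banach-Lie algebras is isomorphic to a closed subalgebra of the Lie algebra of an analytic Fr\'echet-Lie group.
\end{corollary}

\begin{proof}
The limit is a closed subalgebra of a countable product $\prod_i\fk g_i$ of Banach-Lie algebras. Proposition \ref{prop:completion} embeds each $\fk g_i$ as a closed subalgebra of some $\Lie(N_i)$. The product $\prod_iN_i$ is a Fr\'echet space with an analytic group law, and its Lie algebra is $\prod_i\Lie(N_i)$.
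\end{proof}

\begin{remark}
By Proposition \ref{prop:sharp}(b), the corollary does not extend to all Fr\'echet-Lie algebras. We do not know whether the complex vector fields on the circle embed in the Lie algebra of a Fr\'echet-Lie group.
\end{remark}

\section{Lie algebroids and diffeological groups}\label{sec:applications}

We end with two applications of Theorem \ref{thm:units} to algebras of operators. Subsection \ref{sub:algebroids} concerns Lie algebroids, and Subsection \ref{sub:groups} concerns groups.

\subsection{Embedding Lie algebroids}\label{sub:algebroids}

Let $G$ be a convenient Lie group and $M$ a manifold. The \emph{trivial Lie groupoid} $M\times G\times M\rightrightarrows M$ is the product of $G$ with the pair groupoid of $M$. Its Lie algebroid is $TM\times\Lie(G)$, with the projection to $TM$ as anchor (cf.\ \cite{Mac05}). For vector fields $v,v'$ and functions $f,f'\colon M\to\Lie(G)$, the bracket is
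\[
[(v,f),(v',f')]=\big([v,v'],\ v(f')-v'(f)+[f,f']\big).
\]
Let $\cl A\to M$ be a Lie algebroid with anchor $a$. A morphism $\cl A\to TM\times\Lie(G)$ over $M$ is thus a pair $(a,\omega)$, where $\omega\colon\cl A\to\Lie(G)$ is smooth, is linear on fibers, and satisfies
\begin{equation}\label{eq:mc}
\omega([\xi,\eta])=a(\xi)\omega(\eta)-a(\eta)\omega(\xi)+[\omega(\xi),\omega(\eta)]
\end{equation}
for all sections $\xi,\eta$. It exhibits $\cl A$ as a \emph{split subalgebroid} if it has a smooth left inverse that is linear on fibers.

\begin{maintheorem}{III}
There is a convenient Lie group $G$ such that every finite-dimensional Lie algebroid, over a second-countable manifold $M$, is a split subalgebroid of the Lie algebroid $TM\times\Lie(G)$ of the trivial Lie groupoid $M\times G\times M\rightrightarrows M$.
\end{maintheorem}

\begin{proof}
Let $V\coloneqq\R^{(\N)}$, with coordinates indexed by $0,1,2,\dots$. The convenient algebra $\End(V)$ consists of the matrices with finitely many non-zero entries in each column. As a convenient space, it is the product of its columns. Set $G\coloneqq\End(V)_\infty^\times$. By Theorem \ref{thm:units}, $\End(V)\to\Lie(G)$ is a split embedding of Lie algebras. So it suffices to construct $\omega$, and its left inverse, with $\End(V)$ in place of $\Lie(G)$.

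Let $R\coloneqq C^\infty(M)$, and let $\Gamma$ be the module of sections of the Lie algebroid $\cl A$. It is finitely generated and projective. Let $U$ be Rinehart's enveloping algebra of $(R,\Gamma)$. This is generated by the algebra $R$ and the $R$-module $\Gamma$, subject to
\[
f\cdot\xi=f\xi,\qquad\xi\cdot f-f\cdot\xi=a(\xi)f,\qquad\xi\cdot\eta-\eta\cdot\xi=[\xi,\eta].
\]
Since $\Gamma$ is projective, the graded algebra associated to the natural filtration of $U$ is the symmetric algebra of $\Gamma$ over $R$ \cite[Theorem 3.1]{Rin63}. The symmetric powers are finitely generated and projective, so the filtration splits. Hence $U=R\oplus\Gamma\oplus U'$ as a left $R$-module, with $U'$ countably generated and projective.

The direct sum of $R^{(\N)}$ with a countably generated projective module is isomorphic to $R^{(\N)}$, by the Eilenberg swindle. We apply this to $\Gamma\oplus U'$, and conclude that $F\coloneqq U\oplus R^{(\N)}$ has a basis $b_0,b_1,\dots$ with $b_0=1\in U$.

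For $\xi\in\Gamma$, let $\nabla_\xi$ act on $F$ by left multiplication on $U$, and by $a(\xi)$ on each coordinate of $R^{(\N)}$. The relations of $U$ give
\[
\nabla_{f\xi}=f\nabla_\xi,\qquad\nabla_\xi(fu)=f\nabla_\xi u+(a(\xi)f)u,\qquad[\nabla_\xi,\nabla_\eta]=\nabla_{[\xi,\eta]} .
\]
Write $\nabla_\xi b_j=\sum_i\omega_{ij}(\xi)b_i$. By the first identity, each $\omega_{ij}$ is $R$-linear, so it is a smooth section of $\cl A^*$. For fixed $j$, only finitely many $\omega_{ij}$ are non-zero, because $\Gamma$ is finitely generated. Thus $\omega=(\omega_{ij})$ is a smooth map $\cl A\to\End(V)$, linear on fibers. By the second identity, $\nabla_\xi=a(\xi)+\omega(\xi)$ in the basis $(b_i)$. The third identity then becomes \eqref{eq:mc}.

Finally, let $\pi\colon F\to\Gamma$ be the $R$-linear projection. Since $\nabla_\xi b_0=\xi$, we have $\xi=\sum_i\omega_{i0}(\xi)\pi(b_i)$. So the map
\[
TM\times\End(V)\to\cl A,\qquad(v_m,Y)\mapsto\sum_iY_{i0}\,\pi(b_i)(m)
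\]
is a left inverse of $(a,\omega)$. It is linear on fibers, and it is smooth by (F1).
\end{proof}

\subsection{Embedding diffeological groups}\label{sub:groups}

A diffeological space $H$ is \emph{reflexive} if a map $p$ from an open subset of a Cartesian space to $H$ is a plot whenever $f\circ p$ is smooth for all $f\in C^\infty(H,\R)$.

\begin{corollary}\label{cor:groups}
For a diffeological group $H$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $H$ is reflexive, and its smooth functions separate points.
\item $H$ is isomorphic to a subgroup, with the subspace diffeology, of a convenient Lie group that is diffeomorphic to a convenient space.
\end{enumerate}
In this case the Lie group can be chosen to be complex.
\end{corollary}

\begin{proof}
Convenient spaces have the two properties in (a), and both properties pass to subspaces. So (b) implies (a).

Assume (a), and let $V\coloneqq C^\infty(H,\C)$. This is a closed subspace of the product, over all plots $U\to H$, of the spaces $C^\infty(U,\C)$. Hence it is a convenient space, and its diffeology is the functional diffeology. By (F2), right translation $(R_hf)(k)\coloneqq f(kh)$ defines a smooth homomorphism $H\to\End(V)^\times$. For each $f\in V$, the bounded functional $Y\mapsto(Yf)(e)$ on $\End(V)$ pulls back to $f$. By (a), the homomorphism is therefore injective, and induces the diffeology of $H$. The inclusion $\End(V)^\times\to\End(V)_\infty^\times$ also induces the diffeology of its domain, because $\End(V)$ is a direct summand of its stabilization. Now apply Theorem \ref{thm:units} with $\K=\C$.
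\end{proof}

\begin{example}
The group $\Diff(S^1)$ is a diffeological subspace of the convenient space $C^\infty(S^1,\R^2)$, so it satisfies (a). It is therefore a subgroup of a complex convenient Lie group. In contrast, Pressley and Segal \cite[Section 3.3]{PS86} show that homomorphisms from its identity component to complex Lie groups are trivial. Their argument requires that homomorphisms from $\fk{sl}_2(\C)$ to the Lie algebra of the target can be integrated, as they can when the target is regular. In the convenient setting, this requirement cannot be dropped.
\end{example}

\end{document}
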